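# The Exact Tail Order of Gravitational Allocation via Stochastic Geometry and Large Deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational allocation divides space into cells of equal volume by letting every location flow to a point of a random point process. The tail of the cell diameter $X$ was previously known only up to subpolynomial factors in the exponent. This paper finds the exact order of the exponent in the two basic models. For Poisson points, $-\log\Pr(X>R)$ is of order $R$ in dimension three and of order $R(\log R)^{2-2/d}$ in dimension $d\ge4$. For the zeros of the Gaussian entire function, the order is $R(\log R)^{3/2}$. These results close the gaps left by Chatterjee, Peled, Peres and Romik and by Nazarov, Sodin and Volberg. The Poisson force is treated as power-law shot noise and analyzed through lattice clusters, rings and large deviations, tools that also appear in the study of multi-cell cooperation.

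## I. Introduction

A fair allocation gives each point of a stationary point process a cell of the same volume. Sodin and Tsirelson [2] proposed taking as cells the basins of a gradient flow. Nazarov, Sodin and Volberg [3] analyzed this rule for the zeros of the Gaussian entire function (GEF). Chatterjee, Peled, Peres and Romik [4] developed it for a Poisson point process (PPP) in $\mathbb R^d$, where the flow is driven by Newtonian gravity. The standard measure of locality for such a rule is the tail of the diameter $X$ of the cell containing the origin. This paper determines that tail up to constants in the exponent.

### A. Modeling Long Cells

For the GEF, it is proved in [3, Theorem 1.2] that
$$ce^{-CR(\log R)^{3/2}}\le\Pr(X>R)\le Ce^{-cR(\log R)^{1/2}}.\tag{1}$$
For the PPP, the bound of [4] is
$$\Pr(X>R)\le Ce^{-cR(\log R)^{\alpha_d}},\tag{2}$$
where $\alpha_d=1-2/d$ for $d\ge4$ and $\alpha_3$ is any number below $-4/3$. The sequel [5] shows that $\Pr(X>R)=\exp(-R^{1+o(1)})$ and leaves the correction undetermined. In particular, these results do not decide whether $X$ has an exponential moment in three dimensions. Later work gives a different allocation with optimal tail [6] and treats the sphere [7]. I know of no improvement to the bounds above.

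The proofs in [3], [4] observe that a long flow curve has little potential to spend, so it must pass through many places where the force is weak. That observation is also the starting point here. The construction of a long cell from a channel lined with carefully placed stars goes back to the "wormholes" of [5].

The force is a power-law shot noise, like the interference in a Poisson cellular network. Huang and Andrews [1], building on [8], find outage exponents in such networks by clustering the points with a lattice, splitting the shot noise outside a cluster into independent compound Poisson sums over rings, and estimating the large deviations of those sums. Clusters and rings also appear here. For the lower bound on the exponent, the ring around each cluster supplies enough randomness to keep the force from being weak along a curve. For the upper bound, the rings around an empty tube are controlled one at a time.

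Two further ingredients make the bounds meet. One is a joint anti-concentration estimate at about $\log R$ locations per cluster. The other cancels the force along a line using only about $\log R$ stars per cluster.

### B. Summary of Contributions and Organization

In analogy with the outage exponent of [1], define the *tail exponent*
$$\varphi(R)=-\log\Pr(X>R).$$
The following hold as $R\to\infty$.

1. For the PPP in $\mathbb R^3$, $\varphi(R)\asymp R$.
2. For the PPP in $\mathbb R^d$ with $d\ge4$, $\varphi(R)\asymp R(\log R)^{2-2/d}$.
3. For the GEF, $\varphi(R)\asymp R(\log R)^{3/2}$.

Both bounds are new in items 1 and 2. In item 3, the upper bound on $\varphi$ is the one in (1).

Section II sets up the models and a clustering lemma common to both. Sections III and IV treat the PPP and the GEF, and Section V concludes. The longer proofs are in the appendices.

### C. Notation

Positive constants $c,C$ depend only on the model and the dimension, and may change between occurrences. The relation $f\asymp g$ means $cg\le f\le Cg$ for large arguments. The parameter $R$ is always large.

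| Symbol | Meaning |
|---|---|
| $B(x,r)$, $\kappa_d$ | Closed ball, volume of the unit ball |
| $e_l$, $x=(x_1,x_\perp)$ | Coordinate vector, axial and transverse coordinates |
| $\Phi$, $\mu$ | PPP, its counting measure minus Lebesgue measure |
| $G$, $K$, $F$ | Newtonian potential, its gradient, total force |
| $\delta$, $L$ | Force threshold, $L=\log(1/\delta)$ |
| $W$, $k$ | Cluster scale, number of test points per cluster |

## II. Allocation Model

### A. Poisson Stars

Let $\Phi$ be a unit-density PPP in $\mathbb R^d$, $d\ge3$, whose points are called *stars*. Put
$$G(x)=\frac{|x|^{2-d}}{d-2},\qquad K(x)=\nabla G(x)=-\frac{x}{|x|^d},\qquad F(x)=\sum_{z\in\Phi}K(x-z),$$
where the sum is taken in order of increasing $|z-x|$. The *cell* of a star consists of the points whose trajectories under $\dot x=F(x)$ end at that star.

The following facts are from [4]. Almost surely, $F$ is well defined and $C^1$ off $\Phi$, every cell has volume one, and the cells cover almost every point. The construction commutes with translations.

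For real $g$, the standard Poisson formulas are
$$\mathsf E\,e^{\int g\,d\mu}=e^{\int(e^g-1-g)},\qquad \Big|\mathsf E\,e^{i\int g\,d\mu}\Big|=e^{-\int(1-\cos g)}.\tag{3}$$
The first holds for bounded $g\in L^2$ and the second for $g\in L^1+L^2$.

Write $F_A(x)=\int_AK(x-z)\,\mu(dz)$. Since $K$ is odd, $F(x)=F_{\mathbb R^d}(x)$ almost surely for each $x$. Away from $A$, the field $F_A$ is harmonic and may be differentiated under the integral. Indeed, its truncations are harmonic and converge in mean square, so the mean value property applies. For a ball or box $A$, continuity then gives $F=F_A+F_{A^c}$ at all interior points of $A$ other than stars.

### B. Gaussian Zeros

The GEF is $f(z)=\sum_{n\ge0}\zeta_nz^n/\sqrt{n!}$, with independent standard complex Gaussians $\zeta_n$. For an entire function $h$, put
$$h^*(z)=|h(z)|e^{-|z|^2/2},\qquad Dh(z)=\big(h'(z)-\bar zh(z)\big)e^{-|z|^2/2}.$$
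The cells are the basins of the zeros of $f$ under $\dot z=-\nabla\log f^*$. Almost surely the origin lies in a cell [3]. Off the zeros, $|\nabla f^*|=|Df|$. In this model, set $d=2$, $F=Df$ and $\Phi=\emptyset$, since $Df$ has no singularities.

### C. Clusters and Slow Arcs

In either model, $X>16R$ implies the existence of a *crossing arc*: a compact piece of a trajectory in $B(0,8R)$ whose endpoints are at least $3R$ apart. If the point attracting the origin lies outside $B(0,4R)$, follow the trajectory of the origin to radius $3R$. Otherwise the cell has a point outside $B(0,8R)$, and the trajectory of that point crosses from radius $8R$ to radius $5R$.

A compact $C^1$ arc $\gamma\subset B(0,8R)\setminus\Phi$ is called *$\delta$-slow* if
$$\operatorname{diam}\gamma\ge R,\qquad \int_\gamma|F|\,ds\le\delta^3R.$$

Fix a constant $a\in(0,1]$ and an integer $M\ge20$. Let $k=\lfloor aL\rfloor$, and let $W=W(\delta)$ satisfy $W\to\infty$ and $W^d\le CL^2$ as $\delta\to0$. A *cluster* is a ball $B(b,10W)$. Clusters are *separated* if their centers are at least $MW$ apart. A tuple $y_1,\dots,y_k\in B(b,3W)$ is *spread* if one fixed coordinate increases by at least $W/(2dk)$ from each point to the next.

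Consider the following two conditions, for all small $\delta$ and every deterministic family of $m$ separated clusters.

**(C1)** There are random variables $Z_b\ge0$ with $\mathsf E\exp(c\sum_bZ_b)\le e^{CmW^d}$ such that cluster $b$ contains at most $CZ_b$ points of $\Phi$, and the local Lipschitz constant of $|F|$ at $x\in B(b,3W)\setminus\Phi$ is at most
$$C(1+Z_b)\big(1+\operatorname{dist}(x,\Phi)^{-d}\big).$$

**(C2)** For any deterministic spread tuples $(y_{b,i})_{i\le k}$, one per cluster,
$$\Pr\big(|F(y_{b,i})|\le2\delta\text{ for all }b,i\big)\le\big(C\delta^{d-1/2}\big)^{km}.$$

**Lemma 1.** *Under (C1) and (C2), there is $\delta_0>0$ such that, for $\delta\le\delta_0$ and $R\ge1/\delta$, no $\delta$-slow arc exists outside an event of probability $CR^d\exp(-cRL^2/W)$.*

Appendix A gives the proof. A curve must cross every hyperplane separating its endpoints, so each test point can be found among roughly $\delta^{1-d}$ candidates. The bound in (C2) beats this count.

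## III. Tail Exponent with Poisson Stars

### A. Asymptotic Lower Bound on the Exponent

The next two lemmas verify the clustering conditions with $M=20$. They are proved in Appendices B and C.

**Lemma 2.** *The Poisson force satisfies (C1).*

**Lemma 3.** *There are constants $a,A>0$ such that the Poisson force satisfies (C2) with $W=(AL^2)^{1/d}$.*

It remains to turn a crossing arc into a slow arc, which is done in Appendix D.

**Lemma 4.** *Let $\beta=1/(4d^2)$. Take $\delta=\delta_0$ if $d=3$ and $\delta=R^{-\beta/6}$ if $d\ge4$. Then every crossing arc contains a $\delta$-slow arc, outside an event of probability $Ce^{-cR}$ if $d=3$ and $Ce^{-cR^{1+\beta/2}}$ if $d\ge4$.*

Since $L^2/W\asymp L^{2-2/d}$, Lemmas 1–4 give
$$\varphi(R)\ge\begin{cases}cR,&d=3,\\ cR(\log R)^{2-2/d},&d\ge4.\end{cases}\tag{4}$$

### B. Asymptotic Upper Bound on the Exponent

Let $\ell$ be the power of two in $(2R,4R]$, and put
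$$\mathcal Z(r)=\{x:|x_1|\le\ell/2,\ |x_\perp|\le r\}.$$
Call $\mathcal Z(r)$ a *channel* if it contains no star, $F\cdot e_1>0$ throughout it, and $F\cdot(0,x_\perp)>0$ on its lateral boundary.

**Lemma 5.** *For $0<r\le\ell/2$, $\ \Pr(\mathcal Z(r)\text{ is a channel})\le C\ell^d\Pr(X>R)^{1/2}$.*

*Proof.* In a channel, a backward trajectory from an interior point cannot reach the lateral boundary, so it reaches the face $x_1=-\ell/2$. Almost every interior point with $x_1>0$ belongs to a cell. Hence some cell of diameter greater than $R$ meets $B(0,\ell)$.

Let $X(y)$ be the diameter of the cell containing $y$. The cell just found has volume one, so
$$\int\mathbf 1\{X(y)>R,\ |y|\le\ell+X(y)\}\,dy\ge1.$$
By stationarity, this integral has mean $\kappa_d\mathsf E[(\ell+X)^d;X>R]$. By (2), $X$ has all moments, and the Cauchy–Schwarz inequality finishes the proof. ∎

The channel is built inside the tube $T_0=[-\ell,\ell]\times[-H,H]^{d-1}$, where $H$ is a power of two. For $d=3$, $H$ is a large constant. For $d\ge4$, take $H\asymp(\log\ell)^{2/d}$. Put $\theta=1/(4d)$ and
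$$v(x)=\int_{[-\ell,\ell]^d\setminus T_0}G(x-z)\,\mu(dz).$$
Inside the tube,
$$F=F_0+F_{\rm in}+\nabla v+F_{\rm out}.\tag{5}$$
Here $F_0(x)=-\int_{T_0}K(x-z)\,dz$, the field $F_{\rm in}$ is the force of the stars in $T_0$, and $F_{\rm out}=F_{\mathbb R^d\setminus[-\ell,\ell]^d}$.

The divergence theorem gives $F_0(x)=\int_{\partial T_0}G(x-z)\,\mathbf n(z)\,dS$, with $\mathbf n$ the outer normal. Only the two end faces contribute to the axial component. On $\mathcal Z(H/2)$, that component is therefore $O(H^{d-1}\ell^{2-d})$, with gradient $O(H^{d-1}\ell^{1-d})$. The same formula gives $|\nabla^2F_0|\le C/H$ there.

On the axis, symmetry makes the transverse components of $F_0$ vanish and makes $\nabla F_0$ diagonal with equal transverse entries. Its trace is $d\kappa_d$. With $\lambda=d\kappa_d/(d-1)$, it follows that
$$F_0(x)=\lambda\,(0,x_\perp)+O\big(H^{d-1}\ell^{2-d}+|x_\perp|^2/H\big)\quad\text{on }\mathcal Z(H/2).\tag{6}$$

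The exterior terms in (5) are controlled ring by ring in Appendix E.

**Lemma 6.** *There is an event $\mathcal Q$, determined by the stars outside $T_0$ and of probability at least $e^{-C\ell}$, on which the following hold. The constants do not depend on $H$.*

1. *On $\mathcal Z(H/2)$, $\ |\nabla v|+H|\nabla^2v|\le CH^{1-d/2-\theta}$ and $|F_{\rm out}|\le C\ell^{1-d/2-\theta}$.*
2. *If $d\ge4$, the functions $v_1(s)=v(se_1)$ and $v_l(s)=\partial_lv(se_1)$, $2\le l\le d$, extend analytically to $|\operatorname{Im}s|\le H/2$. There, $|v_1|+H|v_l|\le CH^{2-d/2-\theta}$.*

*1) Three dimensions.* Add an independent PPP $\Phi'$ of density $1/\ell$ on $B'=B(10\ell e_1,\ell)$. With probability at least $1/2$, it has between $\ell^2$ and $8\ell^2$ points. Its force $F'$ then satisfies $F'\cdot e_1\ge c_1$ and $|F'|\le C_1$ on $\mathcal Z(H/2)$, with absolute constants $c_1,C_1$.

Set $r=(C_1+2c_1)/\lambda$. Suppose also that $\mathcal Q$ occurs and that $T_0$ is empty. Choose the constant $H\ge2r$ large. For large $\ell$, (5), (6) and Lemma 6 show that on $\mathcal Z(r)$ the force of $\Phi\cup\Phi'$ differs from $\lambda(0,x_\perp)+F'$ by less than $c_1$. Thus $\mathcal Z(r)$ is a channel for $\Phi\cup\Phi'$ with probability at least $e^{-C\ell}$.

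The density of the law of $\Phi\cup\Phi'$ with respect to that of $\Phi$ has second moment $\exp(|B'|/\ell^2)=e^{C\ell}$. By the Cauchy–Schwarz inequality, for $\Phi$ itself,
$$\Pr(\mathcal Z(r)\text{ is a channel})\ge e^{-C\ell}.\tag{7}$$

*2) Higher dimensions.* Here stars inside the tube cancel $\nabla v$ and supply a weak drift. Let $\tau(s)=\ell^{-\theta/3}\sin(s/\ell)$. The next lemma is proved in Appendix F.

**Lemma 7.** *Let $d\ge4$. On $\mathcal Q$, there is a family of at most $C\ell H^{d/2-1}$ disjoint balls of radius $\ell^{-2}$ in $T_0$, determined by the stars outside $T_0$, with the following property. If each ball contains one star and $T_0$ contains no others, then on $\mathcal Z(1)$,*
$$F_{\rm in}(x)+\nabla v(x)=\tau'(x_1)e_1+O\big(\ell^{-2}\log\ell+H^{-d/2}|x_\perp|\big).$$

Take $r=\ell^{-1-2\theta/3}$. For such a configuration, (5), (6) and Lemma 6 give
$$F(x)=\tau'(x_1)e_1+\lambda\,(0,x_\perp)+o(r)\quad\text{on }\mathcal Z(r).$$
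Since $\tau'\ge\frac12\ell^{-1-\theta/3}\gg r$ there, $\mathcal Z(r)$ is a channel.

Given the exterior stars, a configuration with $n$ prescribed balls has probability $e^{-|T_0|}(\kappa_d\ell^{-2d})^n$. Since $\log\ell\asymp H^{d/2}$,
$$\Pr(\mathcal Z(r)\text{ is a channel})\ge e^{-C\ell H^{d-1}}\ge e^{-C\ell(\log\ell)^{2-2/d}}.\tag{8}$$

### C. Main Result and Remarks

Lemma 5 converts (7) and (8) into upper bounds on $\varphi$ that match (4).

**Theorem 1.** *For gravitational allocation to a unit-density PPP in $\mathbb R^d$, as $R\to\infty$,*
$$\boxed{\ \varphi(R)\asymp\begin{cases}R,&d=3,\\ R(\log R)^{2-2/d},&d\ge4.\end{cases}\ }$$

The theorem can be read as follows.

1. For $d=3$, $\mathsf Ee^{sX}$ is finite for small $s>0$ and infinite for large $s$. This dimension is special because a drift of constant strength over a distance $R$ costs only $O(R)$ in the exponent.
2. For $d\ge4$, the exponent exceeds that of (2) by a factor of $\log R$.
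3. The power $2-2/d$ balances two costs per unit length. Emptying a tube of width $H$ costs $H^{d-1}$. Cancelling the force takes $(\log R)/H$ stars, each costing $\log R$ to position.

## IV. Tail Exponent with Gaussian Zeros

### A. Asymptotic Lower Bound on the Exponent

The clustering lemma applies to the GEF with a different cluster scale, as shown in Appendix G.

**Lemma 8.** *For suitable $a$ and $M$, the field $Df$ satisfies (C1) and (C2) with $W=\sqrt k$. Moreover, $\sup_{B(0,8R)}f^*\le R^{3/4}$ outside an event of probability $Ce^{-cR^{3/2}}$.*

Along a trajectory, $\int|Df|\,ds$ equals the decrease of $f^*$. Outside the exceptional event, every crossing arc is therefore $\delta$-slow with $\delta=R^{-1/12}$. Since $L^2/W\asymp(\log R)^{3/2}$, Lemma 1 gives $\varphi(R)\ge cR(\log R)^{3/2}$.

### B. Main Result and Remarks

The first inequality in (1) supplies the opposite bound.

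**Theorem 2.** *For the gradient-flow allocation to the zeros of the GEF, as $R\to\infty$,*
$$\boxed{\ \varphi(R)\asymp R(\log R)^{3/2}.\ }$$

The construction of a long basin in [3] is thus optimal up to the constant in the exponent.

## V. Concluding Remarks

The order of the diameter exponent has been determined for Poisson stars in every dimension $d\ge3$ and for Gaussian zeros. One clustering lemma gives all the lower bounds. The arguments do not identify the leading constants, and they do not show that $\varphi(R)$ divided by its order converges. Both questions remain open.

## Appendix A: Proof of Lemma 1

*Choosing clusters.* Tile space by closed cubes centered on $(W/d)\mathbb Z^d$. A slow arc $\gamma$ meets a chain of $n=\lceil R/W\rceil$ distinct cubes in which consecutive cubes touch. There are at most $CR^d3^{dn}$ such chains.

Some residue class modulo $MW\mathbb Z^d$ contains $4m$ of the centers, where $m=\lfloor n/(4(Md)^d)\rfloor\asymp R/W$. This gives $4m$ separated clusters, drawn from a deterministic list of at most $CR^dC^m$ families.

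For each center $b$, the arc meets $B(b,W)$ and leaves $B(b,2W)$. It therefore has a subarc $\gamma_b\subset B(b,2W)$ whose endpoints are at least $W$ apart. At most $m$ of these disjoint subarcs have $\int_{\gamma_b}|F|\,ds>\delta^3R/m$.

For a fixed family, (C1) shows that more than $m$ clusters have $Z_b>L^3$ with probability at most $e^{CmW^d-cmL^3}\le e^{-mL^2}$. Outside this event, there are $m$ clusters with
$$Z_b\le L^3,\qquad\int_{\gamma_b}|F|\,ds\le C\delta^3W.\tag{9}$$

*Choosing test points.* Fix such a cluster. Some coordinate of $\gamma_b$ covers an interval of length $W/d$. Cut this interval into $2k$ equal parts and keep alternate ones. Each part has length at least $1/L$, so it contains at least $L^5-1$ multiples of $L^{-6}$.

The cluster has at most $CL^3$ stars. In each kept part, one can therefore choose a multiple of $L^{-6}$ that differs by at least $L^{-6}$ from that coordinate of every star in the cluster. Let $x_1,\dots,x_k\in\gamma_b$ have the chosen coordinates. By (C1), $|F|$ is $\Lambda$-Lipschitz on each $B(x_i,L^{-6}/2)$, where $\Lambda=CL^{6d+3}$.

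If $|F(x_i)|>\delta$, then $|F|>\delta/2$ on a portion of $\gamma_b$ of length at least $\delta/(2\Lambda)$. This contradicts (9) for small $\delta$. Hence $|F(x_i)|\le\delta$.

Round the other $d-1$ coordinates of $x_i$ to multiples of $\delta/(d\Lambda)$. The resulting points $y_i$ form a spread tuple with $|F(y_i)|\le2\delta$. The tuple belongs to a deterministic list of size at most $(L^C\delta^{1-d})^k$.

*Union bound.* By (C2), the total probability is at most
$$CR^dC^m\Big[e^{-mL^2}+2^{4m}\big(L^C\delta^{1/2}\big)^{km}\Big]\le CR^de^{-cmL^2}.\qquad∎$$

## Appendix B: Proof of Lemma 2

Write $B_b=B(b,10W)$, and define
$$S_b=\sum_{z\in\Phi}\Big(1+\frac{|z-b|}W\Big)^{-d-1},\qquad J_b=\nabla F_{B_b^c}(b),\qquad Z_b=S_b+\sum_{i,j}|J_b^{ij}|.$$
The cluster contains at most $CS_b$ stars. On $B(b,3W)$, Newton's theorem gives
$$F(x)=\sum_{z\in\Phi\cap B_b}K(x-z)+\kappa_d(x-b)+F_{B_b^c}(x).$$
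There, $|\nabla^2F_{B_b^c}|\le CW^{-d-1}(S_b+W^d)$, and so $|\nabla F_{B_b^c}|\le C(1+Z_b)$. This proves the Lipschitz bound.

Counting centers in rings around $z$ shows that $\sum_b(1+|z-b|/W)^{-d-1}\le C$. This function has integral at most $CmW^d$, so (3) gives $\mathsf E\exp(\sum_bS_b)\le e^{CmW^d}$.

Next fix $i,j$ and signs $s_b$, and let $h=\sum_bs_b\mathbf 1_{B_b}/|B_b|$. By Newton's theorem,
$$\sum_bs_bJ_b^{ij}=\int g\,d\mu,\qquad g=\partial_i\partial_j(G*h)+\kappa_d\mathbf 1_{\{i=j\}}h.$$
The Calderón–Zygmund inequality [10, Chs. II–III] states that $\|\partial_i\partial_j(G*h)\|_p\le Cp\|h\|_p$ for $p\ge2$. For large $W$, it follows that
$$\int(e^g-1-g)\le m\sum_{p\ge2}\frac{(Cp)^p}{p!}|B_b|^{1-p}\le m.$$
Summing (3) over all signs gives $\mathsf E\exp(\sum_b|J_b^{ij}|)\le(2e)^m$. Hölder's inequality now yields (C1) with $c=1/(d^2+1)$. ∎

## Appendix C: Proof of Lemma 3

The first step is Esseen's Fourier method [9]. Let the $dkm$ entries of the vectors $\xi_{b,i}\in\mathbb R^d$ be independent, with the triangular density on $[-1/\delta,1/\delta]$. This density is at most $\delta$. Its characteristic function is nonnegative, and is at least $1/2$ on $[-2\delta,2\delta]$. By (3), the probability in (C2) is at most
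$$2^{dkm}\,\mathsf E_\xi\exp\Big(-\int(1-\cos g_\xi)\Big),\qquad g_\xi(z)=\sum_{b,i}\xi_{b,i}\cdot K(y_{b,i}-z).\tag{10}$$

Call cluster $b$ *active* if some entry of some $\xi_{b,i}$ has modulus at least $\delta^{-1/(2d)}$. It will be shown that, for suitable $a,c_0>0$ depending only on $d$ and for small $\delta$, every active cluster satisfies
$$\int_{4W<|z-b|<8W}(1-\cos g_\xi)\ge c_0W^d.\tag{11}$$

Assume (11), and set $A=da/c_0$, so that $e^{-c_0W^d}\le\delta^{dk}$. The rings in (11) are disjoint, and different clusters are active independently. Then (10) is at most
$$2^{dkm}\Big[\big(2\delta^{1-1/(2d)}\big)^{dk}+\delta^{dk}\Big]^m\le\big(C\delta^{d-1/2}\big)^{km},$$
which is (C2).

To prove (11), fix an active cluster and translate so that $b=0$. Write $\xi_i=\xi_{b,i}$, $y_i=y_{b,i}/W$ and $\psi(z)=g_\xi(Wz)$. Relabel the coordinates so that the tuple is spread in the first.

*Step 1: the gradient is large somewhere.* In $|z|<8$, the function $\psi$ is harmonic apart from dipoles at the points $y_i$. For a harmonic polynomial $p$, Green's identity gives
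$$\Big|\int_{|z|=6}(p\,\partial_n\psi-\psi\,\partial_np)\,dS\Big|=d\kappa_dW^{1-d}\Big|\sum_j\xi_j\cdot\nabla p(y_j)\Big|.\tag{12}$$

Fix an index $i$ and a coordinate $l\ge2$. Put $w(z)=z_1+\sqrt{-1}\,z_l$ and $w_j=w(y_j)$, and take
$$p(z)=\int_0^{w(z)}\prod_{j\ne i}\frac{u-w_j}{w_i-w_j}\,du.$$
The sum in (12) then equals $w(\xi_i)$. Since $|w_i-w_j|\ge|i-j|/(2dk)$,
$$\prod_{j\ne i}|w_i-w_j|\ge\frac{(i-1)!\,(k-i)!}{(2dk)^{k-1}}\ge e^{-Ck}.$$
Thus $|p|+|\nabla p|\le e^{Ck}$ on $B(0,6)$.

Subtracting a constant from $\psi$ does not change (12). Every entry of every $\xi_i$ therefore has modulus at most $W^{d-1}e^{C_2k}\max_{|z|=6}|\nabla\psi|$, with $C_2=C_2(d)\ge1$. Set $a=1/(8dC_2)$. For small $\delta$, there are then a coordinate $j$ and a point $z_0$ with
$$|z_0|=6,\qquad|\partial_j\psi(z_0)|\ge\delta^{-1/(4d)}.\tag{13}$$

*Step 2: it is large on a set of fixed volume.* Second derivatives of $K$ decay like $|z|^{-d-1}$. Summing over all clusters gives $|\nabla^2\psi|\le Ck/\delta$ on $B(z_0,1)$, uniformly in $m$. On this ball, $\psi$ is thus an affine function plus a harmonic function bounded by $Ck/\delta$.

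Let $P$ be the Taylor polynomial of $\psi$ at $z_0$ of degree $n=\lceil4L\rceil$. By the derivative estimates for harmonic functions, there is a cube $Q\subset B(z_0,1)$ centered at $z_0$, with side depending only on $d$, on which
$$|\psi-P|\le C2^{-n}k/\delta\le\delta.$$

The Remez inequality of Brudnyi and Ganzburg [11] implies the following. If $q$ is a polynomial of degree at most $n$, and $E\subset Q$ has $|E|\le\eta|Q|$ with $\eta<1$, then
$$\sup_Q|q|\le\left(\frac{1+\eta^{1/(2d)}}{1-\eta^{1/(2d)}}\right)^n\sup_{Q\setminus E}|q|.$$
Apply this to $q=\partial_jP$ and $E=\{z\in Q:|q(z)|>\delta^{-1/(8d)}\}$. In view of (13), $|E|>\eta|Q|$ for a small constant $\eta=\eta(d)$.

*Step 3: the cosine oscillates.* On each line parallel to $e_j$, the set $E$ splits into at most $Cn$ intervals on which $\partial_jP$ is monotone. Integration by parts bounds the integral of $\cos P$ over each interval by $4\delta^{1/(8d)}$ in modulus. Hence
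$$\int_E(1-\cos\psi)\ge\eta|Q|-Cn\delta^{1/(8d)}-\delta|Q|\ge\eta|Q|/2$$
for small $\delta$. Rescaling gives (11) with $c_0=\eta|Q|/2$. Neither $a$ nor $c_0$ depends on $A$. ∎

## Appendix D: Proof of Lemma 4

The potential
$$u(x)=\int\big[G(x-z)-G(z)\mathbf 1_{\{|z|>R\}}\big]\,\mu(dz)$$
satisfies $\nabla u=F$ off $\Phi$, by the splitting in Section II-A. Let $r=R^\beta$ and $t=\delta^3R/4$. For $b\in(r/d)\mathbb Z^d\cap B(0,9R)$, put $B_b=B(b,4r)$ and write
$$u(x)=\sum_{z\in\Phi\cap B_b}G(x-z)-\int_{B_b}G(x-z)\,dz+u_b(x).\tag{14}$$

The function $u_b$ is harmonic inside $B_b$. For $x\in B(b,3r)$, it is the $\mu$-integral of a kernel bounded by $1/r$. The squared $L^2$ norm of this kernel is at most $V$, where $V=CR$ if $d=3$ and $V=C\log R$ if $d\ge4$. By (3), $\mathsf Ee^{s|u_b(x)|}\le2e^{s^2V}$ for $0<s\le r$.

The supremum of $|u_b|$ on $B(b,2r)$ is at most $3^d$ times its average on $B(b,3r)$. Jensen's inequality therefore gives
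$$\Pr\Big(\sup_{B(b,2r)}|u_b|>t\Big)\le2\exp\big(s^2V-3^{-d}st\big).$$
Take $s$ to be a small constant if $d=3$, and $s=r$ if $d\ge4$. A union bound over the at most $CR^d$ centers shows that all these suprema are at most $t$, outside an event of the stated probability.

Call $B_b$ *crowded* if it contains more than $n_0=R^{1/(2d)}$ stars. Its mean count is $CR^{1/(4d)}$, so it is crowded with probability at most $e^{-n_0}$. Let $q=\lfloor R/(20r)\rfloor$. The probability that there are $q$ disjoint crowded balls is at most $(CR^de^{-n_0})^q\le e^{-cR^{1+\beta}}$. Exclude this event as well.

Now let a crossing arc start at $x$. For $1\le i\le q$, it has a point at distance $2R+20ri$ from $x$, and this point lies in some $B(b_i,r)$. The balls $B_{b_i}$ are disjoint, so one of them, say $B_b$, is not crowded.

The arc takes every distance in $[r,2r]$ from $b$. It therefore has a point $y\in B(b,2r)$ at distance at least $r/(4n_0)$ from all stars in $B_b$. Then $|y-x|\ge R$, and (14) gives
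$$u(y)\le t+Cn_0^{d-1},\qquad u(x)\ge-t-Cr^2,$$
where the second bound uses a center near $x$. Along the trajectory from $x$ to $y$,
$$\int|F|\,ds=u(y)-u(x)\le2t+C\sqrt R\le\delta^3R.\qquad∎$$

## Appendix E: Proof of Lemma 6

Let $r_j=2^jH$, $\ell_j=\max(\ell,r_j)$ and $T_j=[-\ell_j,\ell_j]\times[-r_j,r_j]^{d-1}$. Define $J$ by $r_J=\ell^2$. For $j<J$, the ring $T_{j+1}\setminus T_j$ is tiled by at most $C(1+\ell/r_j)$ cubes of side $r_j$.

*One cube.* Let $Q$ be such a cube, of side $r$. Split it into $n^d$ equal subcubes, where $n$ is the power of two in $[r^\theta,2r^\theta)$. The subcubes have integer volume. Require the number of stars in each to equal its volume. By Stirling's formula, this has probability at least $\exp(-Cr^{1/4}\log r)$.

Given these counts, the stars are independent and uniform in their subcubes. For $\omega\in\mathbb Z^d$, the variable $Y_\omega=\int_Qe^{i\pi\omega\cdot z/r}\mu(dz)$ is then centered, with variance at most $Cr^d|\omega|^2/n^2$. By Markov's inequality, with conditional probability at least $1/2$,
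$$\sum_\omega(1+|\omega|)^{-d-2}|Y_\omega|\le Cr^{d/2-\theta}.$$
Require this too. Let $Q'$ be the concentric cube of side $5r/4$. Multiplying a smooth function $\psi$ by a cutoff supported in $Q'$ and expanding in a Fourier series gives
$$\Big|\int_Q\psi\,d\mu\Big|\le Cr^{d/2-\theta}\max_{|\alpha|\le d+2}r^{|\alpha|}\sup_{Q'}|\partial^\alpha\psi|.\tag{15}$$

*The event.* On $B(0,2\ell)$, the harmonic field $F_{T_J^c}$ has variance at most $C\ell^{4-2d}$. By the mean value property and Markov's inequality, it is bounded by $C\ell^{2-d}$ on $B(0,\ell)$ with probability at least $1/2$. Let $\mathcal Q$ be the intersection of this event with all the cube requirements. By independence,
$$-\log\Pr(\mathcal Q)\le C\sum_{j<J}(1+\ell/r_j)\,r_j^{1/4}\log r_j\le C\ell.$$

*Summing the rings.* Let $Q$ be a cube of ring $j$, and let $t_Q$ be the first coordinate of its center. For $x\in\mathcal Z(H/2)$ and $z\in Q'$, we have $|x-z|\ge c(r_j+|x_1-t_Q|)$. By (15),
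$$\Big|\int_Q\nabla^pG(x-z)\,\mu(dz)\Big|\le Cr_j^{d/2-\theta}\big(r_j+|x_1-t_Q|\big)^{2-d-p},\qquad p=0,1,2.$$
If $d+p\ge4$, the sum over the ring is at most $Cr_j^{2-d/2-p-\theta}$. Summing over $r_j<\ell$ gives the bounds on $v$ in part 1. Summing over $r_j\ge\ell$ and adding $F_{T_J^c}$ gives the bound on $F_{\rm out}$.

For part 2, every enlarged cube with $r_j<\ell$ lies in $|z_\perp|\ge7r_j/8$. For $|\operatorname{Im}s|\le H/2$, therefore,
$$\operatorname{Re}\big[(s-z_1)^2+|z_\perp|^2\big]\ge(\operatorname{Re}s-z_1)^2+|z_\perp|^2/2.$$
The kernels at $x=se_1$ thus extend analytically to the whole strip and obey the same derivative bounds. The sums with $p=0$ and $p=1$ give the claim. ∎

## Appendix F: Proof of Lemma 7

*Step 1: deconvolution.* Let $\chi(s)=(1+s^2)^{-\nu}$ with $\nu\ge1$. Let $h$ be bounded and analytic on $|\operatorname{Im}s|\le8$, and real on $\mathbb R$. Then there is a function $\sigma$, analytic on $|\operatorname{Im}s|\le1$ and real on $\mathbb R$, with
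$$\chi*\sigma=h\ \text{ on }\mathbb R,\qquad\sup|\sigma|\le C_\nu\sup|h|.\tag{16}$$

To see this, write $\chi$ as a mixture of Gaussians. Its Fourier transform is
$$\hat\chi(\omega)=c_\nu\int_0^\infty t^{\nu-3/2}e^{-t-\omega^2/(4t)}\,dt\ge c'_\nu e^{-2|\omega|},$$
where the bound comes from the range $1\le t-|\omega|/2\le2$. Also $\hat\chi'\in L^2$, because $s\chi(s)\in L^2$.

Define $q$ by $\hat q(\omega)=1/(2\cosh(7\omega)\hat\chi(\omega))$. For $|y|\le2$, the function $e^{y\omega}\hat q(\omega)$ and its derivative are uniformly bounded in $L^2$. Hence $q$ is analytic on $|\operatorname{Im}s|\le2$, with uniformly bounded $L^1$ norms on horizontal lines. Put
$$\sigma=q*\big[h(\cdot+7i)+h(\cdot-7i)\big].$$
The function $\chi*q$ has Fourier transform $1/(2\cosh7\omega)$, so it is the Poisson kernel for the midline of the strip $|\operatorname{Im}s|<7$. This proves (16).

*Step 2: line densities.* Let $w=H/16$. A star at $te_1\pm we_l$ exerts at $se_1$ the force $g'(s-t)e_1\pm\tilde g(s-t)e_l$, where
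$$g(s)=\frac{(s^2+w^2)^{1-d/2}}{d-2},\qquad\tilde g(s)=w(s^2+w^2)^{-d/2}.$$
Since $d\ge4$, (16) applies to both kernels after rescaling by $w$. With Lemma 6, it gives functions $\sigma_1,\dots,\sigma_d$, analytic and bounded by $CH^{d/2-1-\theta}$ on $|\operatorname{Im}t|\le w$, such that
$$g*\sigma_1=\tau-v_1,\qquad\tilde g*\sigma_l=-v_l\quad(2\le l\le d).$$

Set $\rho=2(\log\ell)/w\asymp H^{d/2-1}$. On each of the $2(d-1)$ lines $\mathbb Re_1\pm we_l$, place mass with density
$$\rho_{l,\pm}=\rho+\frac{\sigma_1}{2(d-1)}\pm\frac{\sigma_l}2.$$
For large $\ell$, $|\rho_{l,\pm}-\rho|\le\rho/2$ on the strip. Because $\int g'=0$, the total force of these lines at $se_1$ is exactly $\tau'(s)e_1-\nabla v(se_1)$.

*Step 3: replacing mass by stars.* This step uses the exponential accuracy of the trapezoidal rule for analytic functions [12]. Fix one line, with density $\rho_*$. Let $N(t)=\int_0^t\rho_*$, and define nodes $t_n$ by $N(t_n)=n$, $n\in\mathbb Z$. Consecutive nodes are at least $2/(3\rho)$ apart.

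Let $h(t)$ be a component of the force at $se_1$ from a star at position $t$ on this line. It is analytic on $|\operatorname{Im}t|\le w/2$ and bounded there by $C(w+|\operatorname{Re}t-s|)^{1-d}$. Poisson summation gives
$$\sum_nh(t_n)-\int h\rho_*\,dt=\sum_{p\ne0}\int h(t)\rho_*(t)e^{2\pi ipN(t)}\,dt.$$
Shift the $p$th contour to $\operatorname{Im}t=\operatorname{sgn}(p)\,w/2$. There, $\operatorname{sgn}(p)\operatorname{Im}N\ge\rho w/4$, so the exponential has modulus at most $\ell^{-\pi|p|}$. The total error is $O(\ell^{-3})$.

Keep only the nodes with $|t_n|\le3\ell/4$. There are at most $C\rho\ell$ of them. For $|s|\le\ell/2$, the discarded nodes contribute $O(\rho\ell^{2-d})=O(\ell^{-2}\log\ell)$.

Center the balls of radius $\ell^{-2}$ at the retained nodes. They are disjoint and lie in $T_0$. Finally,
$$\sum_n(w+|t_n-s|)^{-d}\le C\rho w^{1-d}\le CH^{-d/2}.$$
Thus moving the stars within their balls changes the force by $O(\ell^{-2})$, and $|\nabla F_{\rm in}|\le CH^{-d/2}$ on $\mathcal Z(1)$. Together with the bound on $\nabla^2v$ in Lemma 6, this extends the estimate from the axis to $\mathcal Z(1)$. ∎

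## Appendix G: Proof of Lemma 8

Let $\mathcal F$ be the space of entire functions with finite norm $\|h\|^2=\pi^{-1}\int(h^*)^2$. It has the orthonormal basis $z^n/\sqrt{n!}$. The shifts $\mathsf T_bh(z)=h(z-b)e^{z\bar b-|b|^2/2}$ translate both $h^*$ and $|Dh|$.

*Condition (C1) and the supremum.* Apply Cauchy's estimates at the origin and then shift. This bounds both $f^*(z)$ and the local Lipschitz constant of $|Df|$ at $z$ by $C\big(\int_{B(z,1)}(f^*)^2\big)^{1/2}$.

For a bounded Borel set $E$, the integral $\int_E(f^*)^2$ is a quadratic form in the $\zeta_n$. Its eigenvalues lie in $[0,\pi]$ and sum to $|E|$. Hence
$$\mathsf E\exp\Big(\frac1{2\pi}\int_E(f^*)^2\Big)\le e^{|E|/\pi}.$$
This proves (C1) with $Z_b=\int_{B(b,4W)}(f^*)^2$. Applying the same bound to $CR^2$ discs of radius $2$ proves the claim about $\sup f^*$.

*Condition (C2).* For $y=y_{b,i}$, put $w_j=y_{b,j}-b$ and
$$p(z)=e^{|w_i|^2/2}(z-w_i)\prod_{j\ne i}\Big(\frac{z-w_j}{w_i-w_j}\Big)^2.$$
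Then $Dp(w_i)=1$, and $Dp(w_j)=0$ for $j\ne i$. As in Appendix C, $\prod_{j\ne i}|w_i-w_j|\ge W^{k-1}e^{-Ck}$. Since $W^2=k$,
$$|p(z)|\le e^{Ck}(3+|z|/W)^{2k}\le e^{C'k+|z|^2/8}.$$
Let $h_y$ be $\mathsf T_bp$, multiplied by a phase so that $Dh_y(y)=1$. Cauchy's estimate gives
$$h_y^*(z)+|Dh_y(z)|\le e^{C_3k-|z-b|^2/4},\tag{17}$$
with $C_3$ absolute.

Consider the $km\times km$ matrix $(Dh_y(y'))$. Its block for each cluster is the identity. By (17), the moduli of the other entries in any row or column sum to at most $Cke^{(C_3-M^2/8)k}$. This is at most $1/2$ for a large absolute constant $M$, so the inverse matrix has norm at most $2$.

The Cauchy–Schwarz inequality and (17) also give
$$\Big\|\sum_yc_yh_y\Big\|^2\le\frac1\pi\int\Big(\sum_yh_y^*\Big)\Big(\sum_y|c_y|^2h_y^*\Big)\le e^{Ck}\sum_y|c_y|^2.$$
Therefore the map $\mathcal E:h\mapsto(Dh(y))_y$, from $\mathcal F$ to $\mathbb C^{km}$, has a right inverse of norm at most $e^{Ck}$.

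The Gaussian vector $(Df(y))_y$ thus has covariance $\mathcal E\mathcal E^*\ge e^{-C_4k}I$, with $C_4\ge1$ absolute. Its density is at most $(e^{C_4k}/\pi)^{km}$, so the probability in (C2) is at most $(4\delta^2e^{C_4k})^{km}$. Taking $a=1/(2C_4)$ bounds this by $(4\delta^{3/2})^{km}$. ∎

## References

[1] K. Huang and J. G. Andrews, "An analytical framework for multi-cell cooperation via stochastic geometry and large deviations," arXiv:1204.3167, 2012.

[2] M. Sodin and B. Tsirelson, "Random complex zeroes, II. Perturbed lattice," *Israel J. Math.*, vol. 152, 2006.

[3] F. Nazarov, M. Sodin and A. Volberg, "Transportation to random zeroes by the gradient flow," *Geom. Funct. Anal.*, vol. 17, pp. 887–935, 2007.

[4] S. Chatterjee, R. Peled, Y. Peres and D. Romik, "Gravitational allocation to Poisson points," *Ann. of Math.*, vol. 172, pp. 617–671, 2010.

[5] S. Chatterjee, R. Peled, Y. Peres and D. Romik, "Phase transitions in gravitational allocation," *Geom. Funct. Anal.*, vol. 20, pp. 870–917, 2010.

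[6] R. Markó and Á. Timár, "A Poisson allocation of optimal tail," *Ann. Probab.*, vol. 44, 2016.

[7] N. Holden, Y. Peres and A. Zhai, "Gravitational allocation for uniform points on the sphere," *Ann. Probab.*, vol. 49, 2021.

[8] A. J. Ganesh and G. L. Torrisi, "Large deviations of the interference in a wireless communication model," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[9] C. G. Esseen, "On the Kolmogorov–Rogozin inequality for the concentration function," *Z. Wahrsch. Verw. Gebiete*, vol. 5, 1966.

[10] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*. Princeton University Press, 1970.

[11] Yu. A. Brudnyi and M. I. Ganzburg, "On an extremal problem for polynomials in $n$ variables," *Math. USSR-Izv.*, vol. 7, 1973.

[12] L. N. Trefethen and J. A. C. Weideman, "The exponentially convergent trapezoidal rule," *SIAM Rev.*, vol. 56, 2014.
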